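\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,cite}

\def\ii{\mathrm{i}}
\def\half{\tfrac12}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\ts{\mathsf{t}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\ $\blacksquare$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\begin{center}
{\large\bf Gelfand--Tsetlin bases and matrix elements for all irreducible representations of the supergroup $OSp(m|2n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a basis of Gelfand--Tsetlin type in every finite dimensional irreducible representation of $OSp(m|2n)$. We give closed formulae for the action of the generators, and of the Casimir invariants of the subalgebras $osp(k|2n)$. All atypical finite dimensional irreducible $osp(m|2n)$-modules are covered. The formulae come from those of the orthogonal group by continuation in the dimension, and the singularities of this continuation are resolved by a system of loops attached to each pattern.
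\end{abstract}

\section{Introduction}

To compute in an irreducible representation one needs a basis, together with the matrices of the generators in that basis. Gelfand and Tsetlin supplied both for the general linear and orthogonal Lie algebras \cite{GT1,GT2}, and Molev did so for the symplectic Lie algebras \cite{Molev99}. The characteristic identities of Bracken and Green \cite{BG} explain the shape of such formulae: a matrix element is a reduced matrix element times a Wigner coefficient, and the squares of both are eigenvalues of invariants \cite{Gould81}.

Gould, Isaac and Werry \cite{GIW} evaluated the analogous invariants for $gl(m|n+1)\supset gl(m|n)$, as a step towards matrix elements on arbitrary irreducible representations of a Lie superalgebra. Formulae for $gl(m|n)$ have been published for essentially typical \cite{Palev}, covariant \cite{SV,Molev11} and unitary \cite{GIW2} representations; see also \cite{FSZ}. For the orthosymplectic series less is known. The characteristic identities are due to Jarvis and Green \cite{JG}, and Gould and Isaac \cite{GI} used them to compute reduced matrix elements, which is the earlier work closest to ours. Gruson and Serganova determined the irreducible characters \cite{GS}, and Ehrig and Stroppel described the projective modules by arc diagrams \cite{ES}. Bases have been found in special cases, for example in \cite{VdJ,FK,CaoH}. To our knowledge there have been no matrix element formulae for general $m$ and $n$, even for typical representations.

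There are two obstacles. Restriction from $osp(k+1|2n)$ to $osp(k|2n)$ is not completely reducible. Characteristic roots then collide, the Casimir invariants have Jordan blocks, and the expected rational formulae have poles. Furthermore, for $m\geq3$ the highest weight of a finite dimensional module has no continuous parameter, so it cannot be moved into general position.

The present article overcomes both obstacles. For every finite dimensional irreducible representation of the supergroup $OSp(m|2n)$ we obtain:
\begin{enumerate}
\item a basis adapted to the chain $osp(m|2n)\supset osp(m-1|2n)\supset\cdots\supset sp(2n)$, labelled by an explicit set of patterns, and closed formulae for the generators in this basis (Theorem \ref{main});
\item the action of the Casimir invariants of the whole chain, nilpotent parts included (Theorem \ref{inv} and Corollary \ref{gt}).
\end{enumerate}
No assumption of typicality, unitarity or complete reducibility is made. With Corollary \ref{split}, this covers every finite dimensional irreducible $osp(m|2n)$-module with integer weights, and hence every atypical one.

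We vary the dimension instead of the highest weight. The Gelfand--Tsetlin formulae for $O(N+m)\supset\cdots\supset O(N)$ are continued to $N=2\tau-2n$, and $\tau$ is sent to zero. A pattern is a perfect matching of the honeycomb graph, and superimposing it on its mirror image gives a system of curves. The order of a matrix element at $\tau=0$ depends only on how these curves are reconnected. Each closed curve contributes a nilpotent variable, and the pairing of the ends of the open curves singles out the irreducible representation.

Several ideas are taken from elsewhere. Continuation in $N$ underlies Deligne's categories \cite{Deligne,CH}, and the multiplicity spaces that we continue are those studied by Nazarov \cite{Naz}. Divided differences were used to regularise the $gl(n)$ formulae in \cite{FGR,RZ,EMV}. For superimposed matchings see \cite{KW,Lam}. The maps that merge and split our loops are those of Khovanov \cite{Kh}, in the deformed version of Lee \cite{Lee}. They entered the theory of supergroups through \cite{BS}, and the role of non-propagating lines for $OSp(m|2n)$ was recognised in \cite{ES}.

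Section \ref{pre} fixes notation. Sections \ref{ci} and \ref{cont} put the classical formulae in a form that can be continued. Section \ref{str} introduces the curves, and Section \ref{me} takes the limit. The invariants are evaluated in Section \ref{ev} and are used in Section \ref{irr} to prove irreducibility. Appendix A contains a computation of phases. Appendix B gives the $sp(2n)$ Wigner coefficients in Molev's basis.

\section{Preliminaries}\label{pre}

Fix $m,n\geq1$, and put $h=\lfloor m/2\rfloor$ and $\ii=\sqrt{-1}$. Let $V$ be a purely odd space of dimension $2n$ with a symplectic form $\langle\,,\rangle$, and adjoin even orthonormal vectors $e_1,\dots,e_m$. The superalgebra $osp(k|2n)$ is spanned by the operators
$$
(u\wedge w)z=u\langle w,z\rangle-(-1)^{(u)(w)}w\langle u,z\rangle,
\qquad u,w\in V\oplus\CC e_1\oplus\cdots\oplus\CC e_k,
$$
where $(u)$ is the parity of $u$. Thus $osp(m|2n)$ is generated by $sp(2n)$ and
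$$
\psi(v)=v\wedge e_1\quad(v\in V),\qquad I_k=e_k\wedge e_{k+1}\quad(1\leq k<m).
$$
Let $\rho_k\in O(m)$ be the reflection $e_k\mapsto-e_k$. A module over $G=OSp(m|2n)$ is a finite dimensional $osp(m|2n)$-module with a compatible rational action of $O(m)\times Sp(2n)$. We disregard overall changes of parity. The vector representation is faithful and self-dual, so every $G$-module is a subquotient of a sum of its tensor powers.

Call a partition $\mu$ {\em narrow} if $\mu_1\leq n$. Then $V(\mu)$ denotes the irreducible $Sp(2n)$-module whose highest weight is the list of column lengths of $\mu$. For an orthogonal group, $[\nu]$ denotes the module of traceless tensors of symmetry $\nu$. Call $\lambda$ a {\em hook partition} if $\lambda_{h+1}\leq n$. Let $\lambda^\flat$ consist of its first $n$ columns and $\lambda^\sharp$ of the remaining ones.

We use Kac's classification \cite{Kac} in the following form (see \cite[Chapter 2]{CW} and, for the disconnected group, \cite{ES}). Among the $V(\mu)$ occurring in an irreducible $G$-module there is exactly one with $|\mu|$ maximal. Its multiplicity space is an irreducible $O(m)$-module, and this pair determines the $G$-module. The pairs that occur are $(\lambda^\flat,[\lambda^\sharp])$ and $(\lambda^\flat,[\lambda^\sharp]\otimes\det)$, with $\lambda$ a hook partition. We write $L(\lambda)$ and $L(\lambda)\otimes\det$ for the corresponding modules. The twist only changes the signs of the $\rho_k$, so it suffices to construct $L(\lambda)$.

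By the Perelomov--Popov formula \cite[Section 7.1]{MolevBook}, for each $j\geq1$ there is a polynomial in $N$ and the traces of powers of the generator matrix of $so(N)$ whose eigenvalue on $[\lambda]$ is
\begin{equation}\label{cas}
\sum_{i\geq1}\Big((\lambda_i-i+N/2)^{2j}-(N/2-i)^{2j}\Big).
\end{equation}
The same polynomial in the supertraces, with $N=k-2n$, defines a Casimir invariant $Z_{kj}$ of $osp(k|2n)$. It commutes with $OSp(k|2n)$.

\begin{lemma}\label{eig}
On the $OSp(k|2n)$-module $L(\lambda)$, which is $V(\lambda)$ if $k=0$, the invariant $Z_{kj}$ has the eigenvalue (\ref{cas}) with $N=k-2n$.
\end{lemma}

\begin{pf}
On a tensor power the invariant acts as a combination of Brauer diagrams with coefficients polynomial in $N$. On traceless tensors only the permutations contribute. Their contribution on symmetry type $\lambda$ equals (\ref{cas}) for large $N$, and hence for all $N$. By \cite{BR,Ser}, the tensors of symmetry $\lambda$ over a maximal isotropic subspace contain a highest weight vector with the highest weight of $L(\lambda)$. These tensors are traceless.
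\end{pf}

\section{Characteristic identities and vector operators}\label{ci}

Let $V_N$ be the vector module of $O(N)$, with $N$ large. Number tensor factors from the right, and let $E_{\ts\ts'}$ be the matrix units of the symmetric group in Young's orthogonal form. Fix a standard tableau $\ts$ of each shape $\mu$, and realise $[\mu]$ as the image of $\mathsf E_\ts=\mathrm{pr}\,E_{\ts\ts}$, where pr projects onto traceless tensors.

Let $\mu'$ be $\mu$ with one box added. Let $\ts'$ be the tableau fixed for $\mu'$, and let $\ts^+$ be $\ts$ with the new box added. We define vector operators $a^+(v):[\mu]\to[\mu']$ and $a^-(v):[\mu']\to[\mu]$ by
\begin{equation}\label{apm}
a^+(v)x=E_{\ts'\ts^+}\mathsf E_{\ts^+}(v\otimes x),\qquad
a^-(v)y=(\langle v,\cdot\,\rangle\otimes1)E_{\ts^+\ts'}\,y .
\end{equation}

On $V_N\otimes[\mu]$, the characteristic matrix is $(N-1)/2$ plus the sum, over the old factors, of the transposition minus the contraction with the new factor. Put $l_i=\mu_i-i+N/2$. The characteristic roots are $l_i+\half$ for the boxes that can be added to $\mu$ and $-l_i+\half$ for those that can be removed \cite{BG}. The projector onto $[\mu']$, which is $\mathsf E_{\ts^+}$, is the corresponding Lagrange polynomial in the characteristic matrix, times $1\otimes\mathsf E_\ts$. We have
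\begin{equation}\label{proj}
a^-(w)a^+(v)x=(\langle w,\cdot\,\rangle\otimes1)\,\mathsf E_{\ts^+}(v\otimes x).
\end{equation}
All these maps are combinations of Brauer diagrams with coefficients rational in $N$. Those that are regular at $N=-2n$ act on the tensor powers of the odd space $V$.

\begin{lemma}\label{reg}
If $\mu$ is narrow, then $\mathsf E_\ts$ and $\mathsf E_{\ts^+}$ are regular at $N=-2n$. On tensor powers of $V$, the image of $\mathsf E_\ts$ is $V(\mu)$, and $\mathsf E_{\ts^+}=0$ if $\mu'$ is not narrow.
\end{lemma}

\begin{pf}
At $N=-2n$ all $l_i\leq-1$, so the characteristic roots remain distinct. Regularity follows by induction along the tableau. The idempotent $\mathsf E_\ts$ is killed by all contractions and is congruent to $E_{\ts\ts}$ modulo them. Its image therefore consists of the traceless tensors of type $\ts$, and likewise for $\ts^+$. Since $V$ is odd, rows and columns are exchanged, and the rest is Weyl's description of the irreducible $Sp(2n)$-modules \cite{Weyl}.
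\end{pf}

Thus (\ref{apm}) also defines vector operators between the modules $V(\mu)$.

Suppose that two boxes can be added in either order. Let $g$ be the content of the second minus that of the first, and let $a_i^+$ add box $i$. The transposition acts on $v\otimes v$ by $\pm1$ according as $v$ is even or odd. Young's orthogonal form therefore gives
\begin{equation}\label{young}
a_1^+(v)a_2^+(v)=\pm\Big(\frac{g\mp1}{g\pm1}\Big)^{1/2}a_2^+(v)a_1^+(v).
\end{equation}

\section{Continuation in the dimension}\label{cont}

A {\em pattern} with top row $\lambda$ is a sequence of partitions $T=(\lambda^0,\dots,\lambda^m)$ with $\lambda^m=\lambda$ and $\lambda_i^k\geq\lambda_i^{k-1}\geq\lambda_{i+1}^k$. Put
$$
l_{ki}=\lambda^k_i-i-n+k/2,\qquad\mbox{so that}\qquad l_{ki}>l_{k-1,i}>l_{k,i+1}.
$$
A {\em flip} $T\to T'$ in row $k<m$ is a pair of patterns that differ by $\pm1$ in a single entry $l_{kj}$. Its {\em centre} $c$ is the mean of the two values.

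Write $N=2\tau-2n$, $\tilde l_{ki}=l_{ki}+\tau$ and $\tilde c=c+\tau$. Let $D$ exceed the number of parts of $\lambda$. For $k\geq1$ set
\begin{equation}\label{A}
A(T,T')^2=-\frac{\prod_{i=1}^D(\tilde c^2-\tilde l_{k+1,i}^2)(\tilde c^2-\tilde l_{k-1,i}^2)}
{(4\tilde c^2-1)\prod_{i\neq j}^D\big(\tilde c^2-(\tilde l_{ki}+\half)^2\big)\big(\tilde c^2-(\tilde l_{ki}-\half)^2\big)},
\end{equation}
and for $k=0$ set
\begin{equation}\label{R}
A(T,T')^2=-\frac{(c+n+D+\half)\prod_{i=1}^D(\tilde c^2-\tilde l_{1i}^2)}
{(2\tilde c+1)\prod_{i\neq j}^D\big((\tilde c+\half)^2-\tilde l_{0i}^2\big)}.
\end{equation}
These expressions do not depend on $D$. For large $\tau$ they are positive, and we take positive square roots. On a space with basis $\xi_T$ define
$$
J_k\xi_T=\sum_{T\to T'\ \mathrm{in\ row}\ k}A(T,T')\,\xi_{T'}.
$$

\begin{prop}\label{class}
For large integers $N$, the $O(N+m)$-module $[\lambda]$ is $\bigoplus_T[\lambda^0]\otimes\xi_T$. The reflection $\rho_k$ acts by $(-1)^{|\lambda^k|-|\lambda^{k-1}|}$, we have $I_k=\ii J_k$, and
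$$
\psi(v)(x\otimes\xi_T)=\ii\sum_{T\to T'\ \mathrm{in\ row}\ 0}A(T,T')\,a^\pm(v)x\otimes\xi_{T'} .
$$
\end{prop}

\begin{pf}
When all rows end in zeros, the Gelfand--Tsetlin formulae \cite{GT2,Gould81} have no diagonal term and take the same form for even and odd $N+k$. They say that, in a real orthonormal basis, $I_k$ has the entry $A(T,T')$ of (\ref{A}) when a box is added and $-A(T,T')$ when one is removed. Choose a unit vector $e_0\in V_N$, and apply this also to $\psi(e_0)=e_0\wedge e_1$, using one more row $\lambda^{-1}$.

By the Wigner--Eckart theorem, the component of $\psi(v)$ from $[\mu]$ to $[\mu']$ is $Ra^+(v)$ with $R$ real. By antisymmetry the opposite component is $-Ra^-(v)$. The entries of $Ra^+(e_0)$ are nonnegative, so the sign of $R$ depends only on $(\mu,\mu')$. By (\ref{young}), these signs have product $1$ around each square of Young's lattice. They can therefore be absorbed in the identifications with the modules $[\mu]$.

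To find $R^2$, take $\lambda^{-1}=\mu$, which corresponds to a unit traceless tensor $x$ over $e_0^\perp$. Then $e_0\otimes x$ is traceless, and only permutations fixing the new factor contribute to $\|a^+(e_0)x\|^2$. If $f^\mu$ is the number of standard tableaux, Frobenius' formula gives
$$
\|a^+(e_0)x\|^2=\frac{f^{\mu'}}{|\mu'|\,f^\mu}
=\frac1{c+n+D+\half}\prod_{i\neq j}^D\frac{l_{0j}-l_{0i}+1}{l_{0j}-l_{0i}},
$$
where the $l_{0i}$ refer to $\mu$. Dividing (\ref{A}), with $l_{-1,i}=l_{0i}-\half$, by this number gives (\ref{R}). Finally, multiply $\xi_T$ by $\ii^{-\sum_k|\lambda^k|}$.
\end{pf}

Each $A(T,T')$ is a positive constant times a product of factors $(x+2\tau)^{\pm1/2}$ with $x\in\ZZ$. Any relation among the operators of Proposition \ref{class} amounts to identities between algebraic functions of $\tau$, because Brauer diagrams are linearly independent for large $N$. These identities hold at infinitely many points, and hence identically. We continue them through the upper half plane to small $\tau>0$, where $(x+2\tau)^{1/2}=\ii|x+2\tau|^{1/2}$ for $x<0$.

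From now on, patterns have narrow bottom row unless stated otherwise. That is, $l_{01}\leq-1$. We omit from $J_0$ the flips that violate this.

\section{Strands and loops}\label{str}

A {\em site} of row $k$ is a pair $(k,a)$ with $a\in\ZZ+k/2$. It is {\em occupied} in $T$ if $a=l_{ki}$ for some $i$. Between rows $k-1$ and $k$ draw a zigzag path, called {\em strip} $k$, with vertices at all $a\in\half\ZZ$. A vertex is raised if $(k,a)$ is a site, and lowered otherwise. Draw the site $(k,a)$ as a vertical edge joining the vertices at $a$ in strips $k$ and $k+1$, or as a half-edge if $k=0$ or $m$. The result is a honeycomb graph.

By the betweenness conditions, the occupied sites extend uniquely, by slanted edges, to a perfect matching. Conversely, suppose that a perfect matching differs from this one in finitely many edges, none of them in row $0$. Then it also comes from a pattern, possibly with another top row. Indeed, the occupied sites along each strip must alternate between its two rows, and the rightmost must lie in the upper row.

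Colour the matched edges $+$ in the half plane $a>0$ and $-$ in the half plane $a<0$. Now fold the second half onto the first along the {\em wall} $a=0$. An edge off the wall is {\em single} if it carries exactly one colour. A wall site $(k,0)$ is {\em single} if it is unoccupied. Every vertex meets zero or two single edges, so these edges form disjoint curves, which we call {\em strands}. A strand is either a {\em loop} or is {\em open}, with its ends in rows $0$ and $m$.

The strands are easily drawn from the numbers $l_{ki}$. List the single sites of rows $k-1$ and $k$ together, in increasing order of $a\geq0$. Then join the first to the second, the third to the fourth, and so on. These are the {\em arcs} of strip $k$. Far from the wall, the strands run straight from row $0$ to row $m$.

Colours alternate along a strand, except possibly at wall sites. Orient the vertical $+$ edges and slanted $-$ edges upwards, and the other coloured single edges downwards. This orientation is consistent along a strand, again except possibly at wall sites. An end of an open strand is {\em coloured} if it is not on the wall.

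To {\em recolour} a strand is to interchange $+$ and $-$ on it. If the strand has no coloured end in row $0$, this gives another pattern with the same strands and the same bottom row. The {\em class} $C$ of $T$ consists of the $2^\beta$ patterns obtained by recolouring some of its $\beta$ loops.

Number the ends in row $0$, and those in row $m$, from left to right. The {\em link state} $\Pi(T)$ records which ends are joined by open strands. We call $T$ and $\Pi(T)$ {\em propagating} if no strand has both ends in row $0$.

For a hook partition $\lambda$, let $T_\lambda$ be the pattern in which $\lambda^k$ consists of $\lambda^\flat$ together with the first $\lfloor k/2\rfloor$ rows of $\lambda^\sharp$. A pattern $T$ with top row $\lambda$ is {\em admissible} if
$$
\Pi(T)=\Pi(T_\lambda).
$$

\begin{lemma}\label{prop}
\begin{enumerate}
\item[(i)] The pattern $T_\lambda$ is propagating.
\item[(ii)] A propagating pattern satisfies $|l_{11}|<|l_{01}|$. Whenever this inequality holds, every arc of strip $1$ joins row $0$ to row $1$, so that no loop meets row $1$.
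\end{enumerate}
\end{lemma}

\begin{pf}
(i) For even $k<m$ we have $\lambda^{k+1}=\lambda^k$. If $(k,0)$ is single, the wall vertex of strip $k+1$ is therefore matched to $+\half$, and the arc above $(k,0)$ points towards the wall. Coloured ends in row $0$ have colour $-$. Hence every strand points downwards at each of its ends in row $0$.

Follow a strand upwards from such an end, against the orientation. We can reach a wall site only along the arc below it, and we leave along the arc above it, again against the orientation. So we never return to row $0$.

(ii) If the inequality holds, then $0<|l_{11}|<|l_{01}|<|l_{12}|<\cdots$, and the single sites alternate between the two rows. Otherwise the first two are $(0,0)$ and $(0,|l_{01}|)$, and an arc joins them.
\end{pf}

\begin{lemma}\label{rec}
Let $T,\bar T$ be patterns with top rows $\lambda,\bar\lambda$. Suppose that the multisets $\{|l_{ki}|\}_i$ and $\{|\bar l_{ki}|\}_i$ agree for each $k$, and that $|\lambda^k|-|\bar\lambda^k|$ has the same parity for all odd $k$. Then $\bar T$ is obtained from $T$ by recolouring finitely many strands. Moreover, the patterns with top row $\lambda$ and link state $\Pi(T)$ are in bijection with those with top row $\bar\lambda$ and link state $\Pi(\bar T)$, and the bijection preserves bottom rows.
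\end{lemma}

\begin{pf}
The number of colours on a site is the same for $T$ and $\bar T$. These numbers determine those of the slanted edges, successively from the wall outwards. So the strands agree. If we cut them at the wall sites, $\bar T$ arises by recolouring finitely many of the pieces.

Let $n_k$ count the recoloured sites $(k,a)$ with $a>0$. Each changes $|\lambda^k|$ by $\pm2a$, so $n_k\equiv|\lambda^k|-|\bar\lambda^k|\pmod2$ for odd $k$. Let $b_k=1$ if an arc of strip $k$ ending on the wall is recoloured, and $b_k=0$ otherwise. Counting ends of arcs gives $n_{k-1}+n_k\equiv b_k$. The hypothesis now gives $b_k=b_{k+1}$ for even $k$ with $0<k<m$. Thus whole strands are recoloured.

None of these strands has a coloured end in row $0$, since both bottom rows are narrow. The bijection recolours, in any pattern with link state $\Pi(T)$, the open strands with the same ends.
\end{pf}

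\section{Matrix elements}\label{me}

Consider a flip $T\to T'$ in row $k$ with centre $c\neq0$, and let $\varepsilon$ be the sign of $c$. Let $F$ be the face of the folded graph centred at $(k,|c|)$. It is a hexagon, or half a hexagon if $k=0$. If $|c|=\half$, one edge of $F$ is a wall site. We regard that edge as always carrying the colour $-\varepsilon$, and as carrying $\varepsilon$ too when it is occupied.

The flip moves the colour $\varepsilon$ from one set of alternate edges of $F$ to the other. It therefore interchanges the single and non-single edges of $F$. We use the following notation.
\begin{itemize}
\item $2q$ is the number of single edges leaving $F$. If $k=0$, the end in row $0$ counts as one of them.
\item $d_{\rm in}$ and $d_{\rm out}$ count the edges of colour $-\varepsilon$ in the halves of $F$ nearer to and farther from the wall, and $d=d_{\rm in}+d_{\rm out}$. For $k\geq1$ we have $q=3-d$.
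\item $p=d_{\rm out}-1$ if $c>0$, and $p=d_{\rm in}-1$ if $c<0$.
\item A strand is {\em involved} if it meets $F$. There are $r$ involved loops in $T$, $r'$ in $T'$, and $s$ involved open strands in each.
\end{itemize}
A flip with $c=0$ keeps the strands, and recolours the piece between the wall sites $(k\pm1,0)$. In this case only the strand through $(k,\half)$ is involved. We put $q=1$ and $p=0$, and let $\varepsilon$ be the sign of $l_{kj}$ in $T$.

Split (\ref{A}) or (\ref{R}) into factors linear in $\tilde c$ and the $\tilde l$, and delete those that vanish at $\tau=0$. Let $U$ be the square root of the absolute value of what remains.

\begin{lemma}\label{local}
For small $\tau>0$ we have $A(T,T')=\ii^p(2\tau)^{(q-1)/2}\,U$.
\end{lemma}

\begin{pf}
The differences of $\tilde c$ and the $\tilde l$ give nonzero constants. Each of the other factors has the form $x+2\tau$, and there are equally many in the numerator and the denominator. Put $b=-c$, and first let $k\geq1$ and $c\neq0$.

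The numerator has a factor $2\tau$ for each occupied site $(k\pm1,b)$. Such a site is unoccupied exactly when one of the two adjacent slanted edges of $F$ carries $-\varepsilon$. The denominator has a factor $2\tau$ for each vertical edge of $F$ that carries $-\varepsilon$. For a wall site this factor comes from $4\tilde c^2-1$. The net exponent is $2-d=q-1$.

Now let $n_k(y)$ count the $i$ with $l_{ki}\geq y$, in whichever of $T,T'$ has $l_{kj}=c-\half$. Counting the factors with $x\geq0$, for large $D$, shows that the exponent of $\ii$ is
$$
n_k(b-\half)+n_k(b+\half)-n_{k+1}(b)-n_{k-1}(b)+\delta_{c,-1/2}.
$$
The number $n_{k+1}(b)-n_k(b)$ is $0$ if the edge from $b-\half$ to $b$ in strip $k+1$ is matched, and $1$ otherwise. The number $n_k(b)-n_{k-1}(b)$ is $1$ if the corresponding edge of strip $k$ is matched, and $0$ otherwise. So the exponent is $\delta_{c,-1/2}-1$ plus the number of matched edges in the left half of the unfolded face at $(k,b)$. This equals $p$, the Kronecker delta accounting for the wall site.

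For $c=0$ no factor vanishes, and the same count gives $0$. For $k=0$ we have $c\leq-\frac32$, so all the factors $x+2\tau$ in the denominator are negative. The numerator has a factor $2\tau$ exactly when $(1,b)$ is occupied, which is when $q=2$; otherwise $q=1$. The exponent of $\ii$ is $-n_1(b)=d_{\rm in}-1$.
\end{pf}

Thus $A$ diverges exactly when a hexagonal loop is created or destroyed. We also need the relations
\begin{equation}\label{count}
r+r'+2s=q+1\quad(s\leq1),\qquad\qquad r+r'\leq q-s\quad(s\geq2).
\end{equation}
For $q\leq1$ they are clear. For $q=2,3$, the edges leaving $F$ are joined along $F$ in consecutive pairs, in one way before the flip and in the other way after it. If $s=0$, they are also joined outside $F$ without crossings. Inspection gives $(r,r')=(2,1),(1,2)$ for $q=2$, and $(3,1),(2,2),(1,3)$ for $q=3$. If $s=1$, close up the open strand outside the picture and apply the case $s=0$. If $s\geq2$, there are $q-s\leq1$ connections outside $F$, and such a connection cannot close a loop both before and after the flip.

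We now change basis. Choose on each loop $\ell$ a base site off the wall, say the lowest of its rightmost sites, and let $\omega_\ell(T)=\pm1$ be its colour. Shade the regions between the strands alternately light and dark, with the region $a<0$ light. A loop is {\em dark} if the region just inside it is dark. For an arc $\alpha$, let $|\alpha|$ be its horizontal length. Let $\sigma(\alpha)=1$ if the region on its left, with respect to the orientation, is light, and $\sigma(\alpha)=-1$ otherwise. Put
\begin{equation}\label{theta}
\theta(T)=\exp\Big(\frac{\ii\pi}8\sum_\alpha\sigma(\alpha)(2|\alpha|-1)\Big)\prod_{\ell\ \mathrm{dark}}\omega_\ell(T).
\end{equation}
Almost all arcs have length $\half$, so the sum is finite. To a flip we attach the root of unity
$$
\kappa=\varepsilon^{\,r'+s-1}\,\ii^p\,\theta(T)/\theta(T').
$$
The following lemma is proved in Appendix A.

\begin{lemma}\label{phase}
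The number $\kappa$ is unchanged when an uninvolved strand without coloured ends is recoloured in both $T$ and $T'$. If $s\leq1$ and no involved strand has a coloured end, then $\kappa$ is also unchanged when all the involved strands are recoloured.
\end{lemma}

For a class $C$ with $\beta$ loops, and a polynomial $f$ in variables $X_\ell$ indexed by these loops, set
\begin{equation}\label{lat}
\xi_C(f)=(2\tau)^{-\beta/2}\sum_{T\in C}\theta(T)\,f\big|_{X_\ell=\tau\omega_\ell(T)}\ \xi_T .
\end{equation}
This vector determines $f$ modulo the $X_\ell^2-\tau^2$. Let $\mathcal L$ be the $\CC[[\tau^{1/2}]]$-span of all these vectors, for a fixed top row. Then
$$
\mathcal L/\tau^{1/2}\mathcal L=\bigoplus_CH(C),\qquad H(C)=\CC[X_\ell]/(X_\ell^2).
$$

A {\em move} is an equivalence class of flips. Two flips are equivalent if they differ by recolouring uninvolved loops and, when $s=0$, by recolouring all the involved loops at once. The latter operation reverses $\varepsilon$. Given a move from $C$ to $C'$, choose a flip $T\to T'$ in it. We define $\Phi:H(C)\to H(C')$ in three steps, using one more variable $Y$ with $Y^2=0$.
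\begin{enumerate}
\item For an involved loop of $T$ put $Y_\ell=\varepsilon\omega_\ell(T)X_\ell$, and likewise for $T'$. For $f\in H(C)$, let $f_Y$ be the result of replacing every $Y_\ell$ by $Y$.
\item In $U$, replace $\tilde c$ by $c+\varepsilon Y$, and each $\tilde l_{k'i}$ by $l_{k'i}+t$. Here $t=\varepsilon Y$ if the site $(k',|l_{k'i}|)$ lies on an involved strand of $T$ or $T'$. If it lies on an uninvolved loop $\ell$, then $t=\omega_\ell(T)X_\ell$. Otherwise $t=0$. Call the result $\widehat U$, reading $|x+y|^{1/2}$ as $|x|^{1/2}(1+y/x)^{1/2}$ for nilpotent $y$.
\item Let $\Delta$ be linear over the variables of the uninvolved loops, with
$$
\Delta(1)=\sum_\ell\prod_{\ell'\neq\ell}Y_{\ell'},\qquad\Delta(Y)=\prod_\ell Y_\ell ,
$$
where $\ell,\ell'$ run over the involved loops of $T'$. For $r'=0$ this means $\Delta(1)=0$ and $\Delta(Y)=1$.
\end{enumerate}
The map attached to the move is
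\begin{equation}\label{Phi}
\Phi(f)=\kappa\,\Delta\big(Y^s\,\widehat U\,f_Y\big).
\end{equation}

\begin{prop}\label{lattice}
For $0\leq k<m$, the operator $J_k$ preserves $\mathcal L$. On $\bigoplus_CH(C)$ it induces the sum of the maps $\Phi$ over all moves in row $k$. The induced operator preserves link states.
\end{prop}

\begin{pf}
Fix a move, and write its contribution to $J_k\xi_C(f)$ as $\xi_{C'}(g)$. By Lemma \ref{local}, the value of $g$ at a pattern $T'$ is the sum of
$$
(2\tau)^e\,\ii^p\,\frac{\theta(T)}{\theta(T')}\,Uf,\qquad e=\half(r'-r+q-1),
$$
over the flips $T\to T'$ of the move that end at that pattern.

Formula (\ref{A}) is even in $\tilde c$ and in each $\tilde l$. Formula (\ref{R}) is even in each $\tilde l_{1i}$, and in row $0$ we have $s\geq1$, so that $c$ is fixed. Recolouring replaces $l+\tau$ by $-l+\tau$, which is therefore the same as replacing it by $l-\tau$. Hence, on the flips of the move, $Uf$ is the value of a single power series $\varphi$ in $\tau$, $Y$ and the uninvolved $X_\ell$, at $Y=\varepsilon\tau$ and $X_\ell=\tau\omega_\ell$. At $\tau=0$ this series reduces to $\widehat Uf_Y$. We may take $\varphi=\varphi_0+\varphi_1Y$, by reducing modulo $Y^2-\tau^2$. The targets of the flips with sign $\varepsilon$ are exactly the patterns of $C'$ at which all $Y_\ell=\varepsilon\tau$.

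Suppose $s=0$. Then $e=r'-1$ by (\ref{count}), and both signs occur. By Lemma \ref{phase}, a flip contributes $\kappa(2\varepsilon\tau)^{r'-1}\varphi(\varepsilon\tau)$, with $\kappa$ constant. Thus
$$
g=\frac\kappa{2\tau}\Big(\varphi(\tau)\prod_\ell(Y_\ell+\tau)-\varphi(-\tau)\prod_\ell(Y_\ell-\tau)\Big).
$$
This is regular at $\tau=0$, with limit $\kappa(\varphi_0\Delta(1)+\varphi_1\Delta(Y))$.

Suppose $s=1$. Then $e=r'$, only one sign occurs, and $g=\kappa\,\varphi(\varepsilon\tau)\prod_\ell(Y_\ell+\varepsilon\tau)$. The limit is $\kappa\varphi_0\Delta(Y)$.

If $s\geq2$, then $e>r'$. So $g$ is the last expression times a positive power of $2\tau$, up to sign, and the limit is zero. Only these moves can change the link state.
\end{pf}

For a partition $\lambda$ and a link state $\Pi$, let
$$
W(\lambda,\Pi)=\bigoplus_CV(\lambda^0)\otimes H(C),
$$
summed over the classes with top row $\lambda$ and link state $\Pi$. Let $Sp(2n)$ act on the first factors, and set
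\begin{align}
\rho_k(x\otimes f)&=(-1)^{|\lambda^k|-|\lambda^{k-1}|}\,x\otimes f,\label{act1}\\
I_k(x\otimes f)&=\ii\sum_{\mathrm{moves\ in\ row}\ k}x\otimes\Phi(f),\label{act2}\\
\psi(v)(x\otimes f)&=\ii\sum_{\mathrm{moves\ in\ row}\ 0}a^\pm(v)x\otimes\Phi(f).\label{act3}
\end{align}
The sums run over the moves that start at the class of $f$. In (\ref{act3}) we use $a^+$ or $a^-$ according as a box is added or removed.

\begin{prop}\label{module}
If $\Pi$ is propagating, these formulae make $W(\lambda,\Pi)$ a $G$-module.
\end{prop}

\begin{pf}
For large $N$, the group $O(m)$ acts on the $\xi_T$ through the finite dimensional semisimple algebra by which it acts on tensors over $\CC^m$ of degree at most $|\lambda|$. This algebra is generated by the $\rho_k$ and $I_k$, and does not depend on $N$. It therefore acts on $\mathcal L$ and on the limit. Similarly, $\sum_gc_g\,gJ_0g^{-1}=0$ for every finite sum over $O(m)$ with $\sum_gc_g\,ge_1=0$, and these identities pass to the limit. So $\psi$ extends to an equivariant family of operators $\psi_j(v)$ representing the $v\wedge e_j$.

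It remains to check the brackets of $\psi_i(v)$ with $\psi_j(w)$. By equivariance it suffices to take $(i,j)=(1,1)$ and $(1,2)$, where $\psi_2=\pm[I_1,\psi]$. Take the corresponding relation for generic $\tau$, and its block between two classes with link state $\Pi$. Each term is a combination of Brauer diagrams tensored with an operator on patterns. In the terms where every bottom row is narrow, both factors are regular, by Lemma \ref{reg} and Proposition \ref{lattice}. These terms tend to the required relation. We show that the other terms tend to zero.

In any other term the bottom row passes from $\mu$ to $\mu'$ and back, with $\mu'_1=n+1$. By (\ref{proj}) and Lemma \ref{reg}, the Brauer factor is regular and acts as zero in the limit. So it is enough to show that the other factor is regular.

Write $T^+$ for $T$ with $l_{01}=-1$ raised to $0$. The factor $J_1$ occurs at most once. Hence, whenever a flip between $T$ and $T^+$ occurs, $T$ is the initial or the final pattern, and so is propagating. By Lemma \ref{prop}(ii) it has $l_{11}=\half$, and rows $0$ and $1$ are constant on its class. In (\ref{R}) the only vanishing factors are $\tilde c+\tilde l_{11}$ and $2\tilde c+1$, which cancel. So $A(T,T^+)$ is a regular scalar on the class.

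Finally, suppose that $J_1$ acts between the two flips, taking $T^+$ to $T'^+$. Both $T$ and $T'$ have $l_{11}=\half$, so its centre is $c\leq-2$, and
$$
A(T^+,T'^+)=A(T,T')\Big(\frac{\tilde c^2-\tau^2}{\tilde c^2-(\tau-1)^2}\Big)^{1/2}.
$$
The last factor is regular and depends only on the two classes. In every case the operator is thus a regular scalar times the identity or a block of $J_1$.
\end{pf}

\section{Invariants and their eigenvalues}\label{ev}

For $T\in C$, put $t_{ki}=\omega_\ell(T)X_\ell$ if the site $(k,|l_{ki}|)$ lies on a loop $\ell$, and $t_{ki}=0$ otherwise. For generic $\tau$, the invariant $Z_{kj}$ is diagonal in the basis $\xi_T$, with eigenvalues given by (\ref{cas}). By (\ref{lat}) it preserves $\mathcal L$, and its limit on $H(C)$ is multiplication by
\begin{equation}\label{Z}
\sum_{i\geq1}\Big((l_{ki}+t_{ki})^{2j}-(k/2-n-i)^{2j}\Big).
\end{equation}
It does not follow at once that $Z_{kj}$ acts on $W(\lambda,\Pi)$ in this way, since its expression in the generators passes through bottom rows that are not narrow.

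We avoid the difficulty with an identity of the kind found in the Drinfeld presentation of twisted Yangians \cite{LWZ}. For $1\leq k<m$ put
\begin{align*}
J&=-\ii I_k,\qquad J^{(j)}=(\half\,\mathrm{ad}\,Z_{k1})^jJ,\\
Q_j&=[J^{(j+1)},J]-[J^{(j)},J^{(1)}]-J^{(j)}J-JJ^{(j)},
\end{align*}
and for all $k$ put $S_k(u)=\exp(-\sum_{j\geq1}Z_{kj}u^{-2j}/j)$.

\begin{lemma}\label{yang}
For generic $\tau$, and also on every $G$-module,
\begin{equation}\label{SQ}
\frac{S_{k+1}(u)S_{k-1}(u)}{S_k(u+\half)S_k(u-\half)}=1+\frac12\sum_{j\geq0}Q_{2j}\,u^{-2j-2}.
\end{equation}
\end{lemma}

\begin{pf}
First take $N$ large and allow all patterns. Give a flip the label $x=\tilde c$ if it adds a box and $x=-\tilde c$ if it removes one. It changes $Z_{k1}$ by $2x$. So a flip $x$ followed by a flip $y$ enters $Q_j$ with the weight $(y-x-1)(x^j+y^j)$.

If one entry moves twice in the same direction, then $y=x+1$ and the weight vanishes. If two different entries move, both orders are possible and $|y-x|>1$. By (\ref{A}), the product of the matrix elements in the order $x,y$ is $(y-x+1)/(y-x-1)$ times that in the order $y,x$. The two contributions therefore cancel. In the remaining case $y=-x$. Hence $Q_{2j}$ is diagonal, with eigenvalue $-2\sum(2x+1)x^{2j}A^2$, summed over the flips from $T$.

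The left side of (\ref{SQ}) has the eigenvalue
$$
\prod_{i=1}^D\frac{(u^2-\tilde l_{k+1,i}^2)(u^2-\tilde l_{k-1,i}^2)}{(u^2-(\tilde l_{ki}+\half)^2)(u^2-(\tilde l_{ki}-\half)^2)}.
$$
By the betweenness conditions, its only poles in $u^2$ are simple ones at the $x^2$ of the possible flips. By (\ref{A}) the residues are $-(2x+1)A^2$. This proves (\ref{SQ}) for large $N$, and so for generic $\tau$.

On tensor powers of $V_N\oplus\CC^m$, both sides act by Brauer diagrams on the factors $V_N$, with coefficients polynomial in $N$. The identity therefore holds on tensor powers of $V\oplus\CC^m$, and so on every $G$-module.
\end{pf}

\begin{thm}\label{inv}
Let $\Pi$ be propagating. On the summand $V(\lambda^0)\otimes H(C)$ of $W(\lambda,\Pi)$, the invariant $Z_{kj}$ acts as multiplication by (\ref{Z}).
\end{thm}

\begin{pf}
For $k=0$ this is Lemma \ref{eig}.

For $k=1$, fix rows $1,\dots,m$ of a pattern with link state $\Pi$. By Lemma \ref{prop}(ii), a bottom row gives the link state $\Pi$ exactly when $l_{01}<-|l_{11}|$. Let $\nu$ be the narrow partition obtained from $\lambda^1$ by replacing $l_{11}$ with $-|l_{11}|$. The permitted bottom rows are then the $\mu$ with $\nu_i\geq\mu_i\geq\nu_{i+1}$. Flips between them have $q=1$, and no loop meets rows $0$ and $1$, so the maps $\Phi$ are nonzero scalars. Thus, over $osp(1|2n)$, the space $W(\lambda,\Pi)$ is a direct sum of modules $\bigoplus_\mu V(\mu)$. Each is multiplicity free over $sp(2n)$ and is connected by nonzero components of $\psi$ in both directions. It is therefore irreducible, and equal to $L(\nu)$. Lemma \ref{eig} gives (\ref{Z}), since that expression is even in $l_{11}$.

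Now (\ref{SQ}) expresses $Z_{k+1,j}$ through $I_k$ and the invariants of rows $k$ and $k-1$. It holds both for the true action and for the limits of the diagonal operators. The theorem follows by induction on $k$.
\end{pf}

The central element $\iota_k=-1$ of $OSp(k|2n)$ acts on $V(\lambda^0)\otimes H(C)$ by $(-1)^{|\lambda^k|}$. Let $\Gamma$ be the commutative algebra generated by all the $Z_{kj}$ and $\iota_k$. By Theorem \ref{inv}, each summand has a single character of $\Gamma$. This character determines the multiset $\{|l_{ki}|\}_i$ and the parity of $|\lambda^k|$ for every $k$.

\section{The irreducible representations}\label{irr}

We can now prove the main result. For a pattern $T$ in a class $C$, let $\eta_T\in H(C)$ be the product of those $X_\ell$ for which $\omega_\ell(T)=-1$.

\begin{thm}\label{main}
For every hook partition $\lambda$, the irreducible $OSp(m|2n)$-module $L(\lambda)$ is
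$$
\bigoplus_{C\ \mathrm{admissible}}V(\lambda^0)\otimes H(C),
$$
with the action (\ref{act1})--(\ref{act3}). It has the basis $\zeta_\Lambda\otimes\eta_T$, where $T$ runs over the admissible patterns with top row $\lambda$, and $\zeta_\Lambda$ runs over Molev's basis of $V(\lambda^0)$. The matrix elements in this basis are given by (\ref{Phi}) and Proposition \ref{wig}.
\end{thm}

\begin{pf}
By Lemma \ref{prop}(i) and Proposition \ref{module}, the space $W(\lambda)=W(\lambda,\Pi(T_\lambda))$ is a $G$-module. We show that it is $L(\lambda)$ by induction on $|\lambda^\flat|$. Every narrow bottom row is contained in $\lambda^\flat$. The multiplicity space $K$ of $V(\lambda^\flat)$ is nonzero, since $T_\lambda$ is admissible. Consider a composition factor of $W(\lambda)$, equal to $L(\bar\lambda)$ or $L(\bar\lambda)\otimes\det$.

Suppose that $\bar\lambda^\flat\neq\lambda^\flat$. By induction, $L(\bar\lambda)=W(\bar\lambda)$. A character of $\Gamma$ that occurs in the factor occurs also in $W(\lambda)$, and the twist only multiplies $\iota_k$ by $(-1)^k$. So there are admissible patterns, with top rows $\lambda$ and $\bar\lambda$, that satisfy the hypothesis of Lemma \ref{rec}. That lemma gives $\dim W(\lambda)=\dim W(\bar\lambda)$. The factor is then all of $W(\lambda)$, which contradicts $K\neq0$.

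Hence $\bar\lambda^\flat=\lambda^\flat$. The two hook partitions can then differ only in parts $i\leq h$ with $\lambda^\flat_i=n$. For these $i$, the numbers $l_{mi}$ and $\bar l_{mi}$ are nonnegative and strictly decreasing. By Lemma \ref{eig} and Theorem \ref{inv}, the multisets $\{|l_{mi}|\}$ and $\{|\bar l_{mi}|\}$ agree. Therefore $\bar\lambda=\lambda$, and each composition factor contributes $[\lambda^\sharp]$ or $[\lambda^\sharp]\otimes\det$ to $K$.

For large $N$, the multiplicity space of the $O(N)$-module $[\mu]$ in the $O(N+m)$-module $[\lambda]$ has as its $O(m)$-character the skew Schur function $s_{\lambda/\mu}$ \cite{King}. This character does not vary with $\tau$. As $s_{\lambda/\lambda^\flat}=s_{\lambda^\sharp}$, the space $K$ is an $O(m)$-summand of the irreducible $GL(m)$-module with highest weight $\lambda^\sharp$. In that module the $so(m)$-weight $\lambda^\sharp$ has multiplicity one and lies in $[\lambda^\sharp]$. So there is exactly one composition factor, and it is $L(\lambda)$.
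\end{pf}

The module $L(\lambda)$ stays irreducible over $osp(m|2n)$, unless $m$ is even and $\lambda^\sharp$ has $m/2$ parts. In that case it is the sum of two irreducible modules, and our formulae describe these as well.

\begin{cor}\label{split}
Let $m$ be even and let $\lambda^\sharp$ have $m/2$ parts. Every admissible pattern has a strand from $(0,0)$ to $(m,0)$. Let $C\mapsto\bar C$ be the recolouring of this strand, and identify $H(C)$ with $H(\bar C)$. The two eigenspaces of the resulting involution of $L(\lambda)$ are its irreducible $osp(m|2n)$-summands.
\end{cor}

\begin{pf}
In $T_\lambda$ all the sites $(k,0)$ and $(k,\half)$ are single, and they form the strand. Given a flip with $s\leq1$, recolour this strand, together with the involved loops if it is itself involved. This preserves $\kappa$, by Lemma \ref{phase}. It also preserves the $Y_\ell$ and $Y^s\widehat U$, and hence $\Phi$. So the involution commutes with $osp(m|2n)$. It changes the parity of $|\lambda^1|$, so $\rho_1$ interchanges its eigenspaces. These are irreducible because $L(\lambda)$ is irreducible over $G$.
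\end{pf}

\begin{cor}\label{gt}
The spaces $V(\lambda^0)\otimes H(C)$ are the generalised eigenspaces of $\Gamma$ in $L(\lambda)$, and the image of $\Gamma$ is the algebra $\bigoplus_CH(C)$. In particular, $\Gamma$ is maximal commutative on each $sp(2n)$ multiplicity space, and it is diagonalisable exactly when no admissible pattern has a loop.
\end{cor}

\begin{pf}
By Lemma \ref{rec}, two admissible patterns with the same character differ by recolouring strands. None of these has a coloured end, since the top and bottom rows agree. A strand from $(0,0)$ to $(m,0)$ is excluded by the parity of $|\lambda^1|$. So the two patterns lie in the same class.

On $H(C)$, the nilpotent part of $Z_{kj}$ is $2j\sum_il_{ki}^{2j-1}t_{ki}$. The numbers $l_{ki}^2$ with $t_{ki}\neq0$ are distinct and nonzero. By the Vandermonde determinant, every $X_\ell$ lies in the image of $\Gamma$.
\end{pf}

{\bf Remarks:}
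\begin{enumerate}
\item Between admissible patterns without loops, (\ref{Phi}) is the value of the classical matrix element at $N=-2n$, up to a phase.
\item Take $OSp(3|2)$ and $\lambda=(2)$, and write a pattern as its four row lengths. All nine patterns are admissible, and $\dim L(\lambda)=12$. The only class with a loop is $C=\{0002,0022\}$, the loop passing through $(2,0)$ and $(2,1)$. The squared matrix elements (\ref{A}) joining these two patterns to $T=0012$ are $2+1/\tau$ and $2-1/\tau$. Here $\widehat U=\sqrt2\,(1-Y)$, and (\ref{Phi}) gives
$$
J_2\eta_T=(\ii-1)(1-X),\qquad J_2X=-J_2\,1=(1+\ii)\eta_T ,
$$
where $1,X$ is the basis of $H(C)$. The eigenvalues of $J_2$ on this space are $0,\pm2$, as they should be. The quadratic Casimir invariant $Z_{21}$ of $osp(2|2)$ acts on $H(C)$ by the nilpotent operator $2X$.
\end{enumerate}

\section{Concluding remarks}

The factorisation of matrix elements into reduced matrix elements and Wigner coefficients survives in every irreducible representation of $OSp(m|2n)$, with two changes. The characteristic roots acquire nilpotent parts, one for each loop. The vanishing factors of the classical formulae are replaced by maps that create, destroy, merge and split loops.

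As for the orthogonal Lie algebras, the basis is not a weight basis for $so(m)$. We have also not treated the finite dimensional irreducible $osp(m|2n)$-modules that do not integrate to the supergroup, namely the spinorial ones and, for $m=2$, those with non-integer $so(2)$-weights. All of these are typical.

\section*{Appendix A}

We prove Lemma \ref{phase}. Write $\theta_0$ for the exponential factor in (\ref{theta}). Give a slanted edge the weight $1$ and each half of a vertical edge the weight $-\half$. An arc then has total weight $2|\alpha|-1$, so $\theta_0$ is a product over single edges.

Let $c\neq0$. The flip changes the shade of $F$ and of no other face, so only the edges of $F$ contribute to $\theta_0(T)/\theta_0(T')$. Recolouring an uninvolved strand changes neither the shading nor the colours on $F$. The factors $\omega_\ell$ of uninvolved loops cancel in $\theta(T)/\theta(T')$. This proves the first assertion.

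For the second assertion we have $k\geq1$, since a flip in row $0$ involves a coloured end. Let $\gamma=1$ if $F$ is light in $T$, and $\gamma=-1$ if it is dark. Put $\delta=d_{\rm in}-d_{\rm out}$.

Suppose first that the entry moves away from the wall. In $T$ the colour $\varepsilon$ lies on the inner vertical edge and the two outer slanted edges of $F$. All single edges of $F$ are therefore oriented the same way round $F$, clockwise if $\varepsilon=1$, and they all have $\sigma=-\varepsilon\gamma$. The flip reverses both this sense and the shade of $F$, so $\sigma$ keeps its value. Each set of three alternate edges has weight $1$. It follows that the single edges of $F$ weigh $1+\delta$ before the flip and $1-\delta$ after it. Hence
$$
\theta_0(T)/\theta_0(T')=\exp(-\ii\pi\varepsilon\gamma\delta/4).
$$
Reversing the flip reverses $\gamma$, so this formula holds for motion towards the wall as well. Since $p=\half(d-\varepsilon\delta)-1$, we obtain
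$$
\ii^p\,\theta_0(T)/\theta_0(T')=\exp\Big(\frac{\ii\pi}4\big(d-2-\varepsilon(1+\gamma)\delta\big)\Big).
$$
Recolouring the involved strands reverses $\varepsilon$ and preserves $\gamma$, $d$ and $\delta$. As $\delta\equiv d\equiv q-1\pmod2$, it multiplies the last expression by $(-1)^{q-1}$ if $\gamma=1$, and by $1$ if $\gamma=-1$.

Let $B$ and $B'$ count the dark involved loops of $T$ and $T'$. The remaining factor of $\theta(T)/\theta(T')$ is multiplied by $(-1)^{B'-B}$. Cut the picture off far from the wall. The Euler characteristic of the dark set is then the number of dark loops, minus the number of other loops, plus a constant determined by the link state. The link state does not change, because $s\leq1$. Making $F$ dark attaches a disc along $q$ intervals, or for $q=0$ adds a disc or fills a hole. In each case the Euler characteristic changes by $1-q$. Therefore
$$
(2B'-r')-(2B-r)=\gamma(1-q).
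$$
By (\ref{count}), $e=r'+s-1$ equals $\half(r'-r+q-1)$. So $B'-B=e-(q-1)$ if $\gamma=1$, and $B'-B=e$ if $\gamma=-1$. In both cases $\ii^p\theta(T)/\theta(T')$ is multiplied by $(-1)^e$, and $\kappa$ is unchanged.

Finally let $c=0$. The flip recolours two arcs of weight zero, so $\theta_0(T)=\theta_0(T')$, and $p=e=0$. Then $\kappa$ is either $1$ or $\omega_\ell(T)/\omega_\ell(T')$ for the involved loop $\ell$. Both assertions follow. $\blacksquare$

\section*{Appendix B}

Here we express the operators (\ref{apm}) in Molev's basis $\zeta_\Lambda$ of $V(\mu)$, in which the action of $sp(2n)$ is given by \cite[Theorem 1.1]{Molev99}. We use the notation of that theorem. Let $f_{\pm1},\dots,f_{\pm n}$ be the standard basis of $V$, with $\langle f_{-i},f_i\rangle=1$ for $i>0$. The first three rows of a pattern $\Lambda$ give the numbers
$$
x_a=\lambda_{na}-a,\qquad y_a=\lambda'_{na}-a,\qquad w_a=\lambda_{n-1,a}-a,
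$$
where $-\lambda_{na}$ is the length of column $n+1-a$ of $\mu$. The symbols $\delta_{na}$ and $\delta'_{na}$ shift $x_a$ and $y_a$ by one, and $\zeta_\Lambda=0$ if $\Lambda$ is not a pattern. A vector operator is determined by its component along $f_n$.

\begin{prop}\label{wig}
Let $\mu'$ be obtained from $\mu$ by lowering $x_j$ by one, where the $x_a$ always refer to $\mu$. Put
$$
\alpha=(-1)^{x_1+\cdots+x_{j-1}}\prod_{a\neq j}|x_j-x_a|^{-1/2},\qquad
\alpha'=\Big(2\alpha\,x_j\prod_{a\neq j}(x_j^2-x_a^2)\Big)^{-1}.
$$
After the basis of each $V(\mu)$ is multiplied by a suitable constant,
\begin{align*}
a^+(f_n)\zeta_\Lambda&=\alpha\,\zeta_{\Lambda-\delta_{nj}},\\
a^-(f_n)\zeta_\Lambda&=\alpha'\sum_{b=1}^n\ \prod_{a\neq b}\frac{(x_j-1-y_a)(x_j+y_a)}{y_a-y_b}\ \zeta_{\Lambda+\delta_{nj}+\delta'_{nb}} .
\end{align*}
\end{prop}

\begin{pf}
Let $b^\pm(f_n)$ denote the right hand sides without the factors $\alpha,\alpha'$. Molev's formula for the generator $F_{n,-n-1}$ of $sp(2n+2)$ is a sum of these operators, with coefficients that depend only on the first three rows of the larger pattern. For suitable such rows the coefficients are nonzero. So $b^\pm(f_n)$ are components of vector operators of $sp(2n)$, and the $a^\pm$ are multiples of them.

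When two boxes can be added in either order, the two operators $b^+(f_n)$ commute and have nonzero product. The stated values of $\alpha$ therefore satisfy (\ref{young}) for odd $v$, the content difference being the difference of the two $x_a$. Two systems of multiples with the same ratios around all squares differ by a rescaling of the $V(\mu)$. This proves the first formula.

To find $\alpha'$, take an $sp(2n-2)$-highest vector $\zeta_\Lambda\in V(\mu)$ with $y_a=x_a$ for all $a$, and with all $w_a\neq x_j$. It is killed by $F_{-n,n}$, and $F_{-n,n}f_n=2f_{-n}$. Molev's formula
$$
F_{-n,n}\zeta_\Lambda=\sum_b4y_b\,\frac{\prod_a(x_a-y_b)\prod_a(w_a-y_b)}{\prod_{a\neq b}(y_a-y_b)}\,\zeta_{\Lambda-\delta'_{nb}},
$$
applied in $V(\mu')$, gives $b^+(f_{-n})\zeta_\Lambda=-2x_j\prod_a(w_a-x_j)\,\zeta_{\Lambda-\delta_{nj}-\delta'_{nj}}$. Hence
$$
b^-(f_n)b^+(f_{-n})\zeta_\Lambda=-2x_j\prod_{a\neq j}(x_j+x_a)\prod_a(x_j-w_a)\,\zeta_\Lambda .
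$$

By its weight, $\zeta_\Lambda$ is a tensor over the isotropic span of $f_{-1},\dots,f_{-n}$. So the projector in (\ref{proj}) acts on $f_{-n}\otimes\zeta_\Lambda$ as the $gl(n)$ projector. Its last diagonal entry is the classical squared reduced Wigner coefficient $\prod_a(x_j-w_a)/\prod_{a\neq j}(x_j-x_a)$ of \cite{BB}. Since $\langle f_n,f_{-n}\rangle=-1$, the operator $a^-(f_n)a^+(f_{-n})$ acts on $\zeta_\Lambda$ by minus this number. Comparing the two results gives the stated value of $\alpha\alpha'$.
\end{pf}

\begin{thebibliography}{99}
\small

\bibitem{GT1} I.M. Gelfand and M.L. Tsetlin, Dokl. Akad. Nauk SSSR {\bf 71} (1950) 825.
\bibitem{GT2} I.M. Gelfand and M.L. Tsetlin, Dokl. Akad. Nauk SSSR {\bf 71} (1950) 1017.
\bibitem{Molev99} A.I. Molev, {\em A basis for representations of symplectic Lie algebras}, Comm. Math. Phys. {\bf 201} (1999) 591, arXiv:math/9804127.
\bibitem{BG} A.J. Bracken and H.S. Green, J. Math. Phys. {\bf 12} (1971) 2099.
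\bibitem{Gould81} M.D. Gould, J. Math. Phys. {\bf 22} (1981) 2376.
\bibitem{GIW} M.D. Gould, P.S. Isaac and J.L. Werry, {\em Invariants and reduced matrix elements associated with the Lie superalgebra $gl(m|n)$}, arXiv:1211.2857.
\bibitem{Palev} T.D. Palev, Funct. Anal. Appl. {\bf 23} (1989) 141.
\bibitem{SV} N.I. Stoilova and J. Van der Jeugt, J. Math. Phys. {\bf 51} (2010) 093523.
\bibitem{Molev11} A.I. Molev, Bull. Inst. Math. Acad. Sinica {\bf 6} (2011) 415.
\bibitem{GIW2} M.D. Gould, P.S. Isaac and J.L. Werry, J. Math. Phys. {\bf 55} (2014) 011703.
\bibitem{FSZ} V. Futorny, V. Serganova and J. Zhang, {\em Gelfand--Tsetlin modules for $gl(m|n)$}, arXiv:2001.06112.
\bibitem{JG} P.D. Jarvis and H.S. Green, J. Math. Phys. {\bf 20} (1979) 2115.
\bibitem{GI} M.D. Gould and P.S. Isaac, {\em Reduced matrix elements of the orthosymplectic Lie superalgebra}, arXiv:1409.7142.
\bibitem{GS} C. Gruson and V. Serganova, Proc. London Math. Soc. {\bf 101} (2010) 852.
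\bibitem{ES} M. Ehrig and C. Stroppel, {\em On the category of finite-dimensional representations of $OSp(r|2n)$: Part I}, arXiv:1607.04034.
\bibitem{VdJ} J. Van der Jeugt, J. Math. Phys. {\bf 25} (1984) 3334.
\bibitem{FK} G. Fourier and D. Kus, J. Lie Theory {\bf 31} (2021) 313.
\bibitem{CaoH} B. Cao and Y. Huang, {\em Verma bases for finite dimensional representations of the orthosymplectic Lie superalgebra $spo(4|1)$}, arXiv:2604.19511.
\bibitem{Deligne} P. Deligne, {\em La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Institute, 2007, 209.
\bibitem{CH} J. Comes and T. Heidersdorf, J. Algebra {\bf 480} (2017) 237.
\bibitem{Naz} M. Nazarov, {\em Representations of twisted Yangians associated with skew Young diagrams}, arXiv:math/0207115.
\bibitem{FGR} V. Futorny, D. Grantcharov and L.E. Ram\'irez, {\em Singular Gelfand--Tsetlin modules of $gl(n)$}, arXiv:1409.0550.
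\bibitem{RZ} L.E. Ram\'irez and P. Zadunaisky, {\em Gelfand--Tsetlin modules over $gl(n,\CC)$ with arbitrary characters}, arXiv:1705.10731.
\bibitem{EMV} N. Early, V. Mazorchuk and E. Vishnyakova, {\em Canonical Gelfand--Zeitlin modules over orthogonal Gelfand--Zeitlin algebras}, arXiv:1709.01553.
\bibitem{KW} R. Kenyon and D. Wilson, Trans. Amer. Math. Soc. {\bf 363} (2011) 1325.
\bibitem{Lam} T. Lam, {\em Dimers, webs, and positroids}, arXiv:1404.3317.
\bibitem{Kh} M. Khovanov, Duke Math. J. {\bf 101} (2000) 359.
\bibitem{Lee} E.S. Lee, Adv. Math. {\bf 197} (2005) 554.
\bibitem{BS} J. Brundan and C. Stroppel, J. Eur. Math. Soc. {\bf 14} (2012) 373.
\bibitem{Kac} V.G. Kac, Adv. Math. {\bf 26} (1977) 8.
\bibitem{CW} S.-J. Cheng and W. Wang, {\em Dualities and representations of Lie superalgebras}, Amer. Math. Soc., 2012.
\bibitem{MolevBook} A.I. Molev, {\em Yangians and classical Lie algebras}, Amer. Math. Soc., 2007.
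\bibitem{BR} A. Berele and A. Regev, Adv. Math. {\bf 64} (1987) 118.
\bibitem{Ser} A.N. Sergeev, Math. USSR Sbornik {\bf 51} (1985) 419.
\bibitem{Weyl} H. Weyl, {\em The classical groups}, Princeton University Press, 1946.
\bibitem{LWZ} K. Lu, W. Wang and W. Zhang, {\em A Drinfeld type presentation of twisted Yangians}, arXiv:2308.12254.
\bibitem{King} R.C. King, J. Phys. A {\bf 8} (1975) 429.
\bibitem{BB} G.E. Baird and L.C. Biedenharn, J. Math. Phys. {\bf 4} (1963) 1449.

\end{thebibliography}

\end{document}
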